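\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newenvironment{pf}{\noindent\textbf{Proof.} }{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}
\title{The $k$-connected graphs of a prescribed species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gagarin, Labelle, Leroux and Walsh related a class of 2-connected graphs to its 3-connected members by a dissymmetry theorem and a functional equation for two-pole networks. We extend both relations to every order of connectivity $k$ and every species of graphs. The tree of 3-components is replaced by an alternating sum over laminar families of vertex sets with fewer than $k$ neighbours. For the species of all graphs, the result is a finite system of equations for the cycle index series of $k$-connected graphs. It follows that, for each fixed $k$, labelled $k$-connected graphs on $n$ vertices can be counted by number of edges in polynomial time, with an exponent independent of $k$. The unlabelled ones can be counted in time $e^{O(\sqrt n)}$.
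\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $k\geq1$ is a fixed integer. A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected whenever fewer than $k$ vertices are removed. We write $e(G)$ for the number of edges of $G$ and $[n]$ for $\{1,\dots,n\}$. Constants implied by $O_k$ depend on $k$ alone.

We use the language of \emph{species}, for which see \cite{BLL}. In particular, a species of graphs $\cG$ is any isomorphism-invariant class of labelled graphs. Its $k$-connected members form a species $\cG_k$.

The enumeration of $k$-connected graphs is classical for $k=1$ and $k=2$ (see \cite{HP,Robinson}). The case $k=3$ was treated by Walsh \cite{Walsh1,Walsh2} and by Robinson and Walsh \cite{RW}. Gagarin, Labelle, Leroux and Walsh \cite{GLLW} gave it a structural form. For any species $\cF$ of 3-connected graphs, they connect $\cF$ with the species $\cB(\cF)$ of 2-connected graphs whose 3-connected components lie in $\cF$, through a dissymmetry theorem and an equation for networks. A related grammar was found independently by Chapuy, Fusy, Kang and Shoilekova \cite{CFKS}.

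These results rest on Tutte's decomposition, which is hard to extend because larger separators cross in complicated ways. Canonical decompositions are now available for 3-connected graphs (Carmesin and Kurkofka \cite{CK}) and for 4-connected graphs (Kurkofka and Planken \cite{KP}). For general $k$ there is an approximate decomposition, due to Bourneuf, Carmesin, Kurkofka and Planken \cite{BCKP}. We know of no earlier system of equations, and of no polynomial-time algorithm, for the number of $k$-connected graphs for any $k\geq4$.

In this paper we obtain two relations which are valid for all $k$ and do not require a canonical decomposition. The first, Theorem~\ref{th:dis}, expresses $\cG_k$ as an alternating sum of rootings of $\cG$, with no hypothesis on $\cG$. The second, Theorem~\ref{th:eq}, computes these rootings from a system of equations for networks with fewer than $k$ poles. The following cases are worked out.
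\begin{enumerate}
\item When $\cG$ consists of all graphs, the system is finite. It gives the numbers of labelled $k$-connected graphs on $n$ vertices, by edges, in $O_k(n^{10})$ arithmetic operations (Theorem~\ref{th:lab}).
\item The same system gives their cycle index, and hence the unlabelled numbers, in time $e^{O_k(\sqrt n)}$. For the cycle index this is optimal up to the constant in the exponent (Theorem~\ref{th:unl}).
\item Similar results hold for $k$-connected graphs with degrees in a given finite set, for instance regular graphs (Corollary~\ref{cor:deg}).
\item For $k=3$ and $\cG=\cB(\cF)$, with $\cF$ arbitrary, we recover the explicit dissymmetry formula and the network equation of \cite{GLLW}, as identities of edge index series (Section~\ref{sec:three}).
\end{enumerate}
Two limitations should be stated. For $k\geq4$ our relations lead from a class to its $k$-connected members, and we do not define components from which the class could be rebuilt. Also, the constants grow rapidly with $k$, and we give no new numerical tables.

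The dissymmetry theorem is proved in Section~2. Section~3 describes how networks are substituted into a graph when they may be adjacent to one another. Section~4 translates this operation into series, and Section~5 contains the applications.

\section{A dissymmetry theorem for $k$-connected graphs}

Let $G$ be a graph on a set $V$ of $n$ vertices. For $A\subseteq V$, let $\partial A$ be the set of vertices outside $A$ with a neighbour in $A$, and put $\overline A=A\cup\partial A$ and $A^*=V\setminus\overline A$. Since $\overline{A\cup B}=\overline A\cup\overline B$ and $\overline{A\cap B}\subseteq\overline A\cap\overline B$, we have
\begin{equation}\label{eq:sub}
|\partial(A\cup B)|+|\partial(A\cap B)|\leq|\partial A|+|\partial B|.
\end{equation}
A \emph{fragment} is a non-empty set $A$ with $|\partial A|<k$. It is \emph{proper} if $|A|\leq n-k$, and it is an \emph{end} if it contains no other fragment. These words, and the uncrossing arguments of Proposition~\ref{pr:ends}, are adapted from the theory of fragments developed by Mader and others, where only separators of minimum size are considered (see \cite{Kriesell}).

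For $n>k$, the graph $G$ is $k$-connected if and only if it has no proper fragment. Indeed, a proper fragment has $A^*\neq\emptyset$. Conversely, a separating set with fewer than $k$ vertices extends to one with exactly $k-1$, and each remaining component is then a proper fragment.

Let $\cL$ be any family of non-empty subsets of $V$. A \emph{cluster} of $\cL$ is the union of a non-empty collection of inclusion-minimal members of $\cL$ whose intersection graph is connected. The union of two intersecting clusters is a cluster. Hence, if $M$ is maximal among the clusters contained in a set $A$, then every cluster contained in $A$ is inside $M$ or disjoint from $M$. When $\cL$ is the family of proper fragments, its minimal members are the proper ends.

\begin{propos}\label{pr:ends}
\emph{a)} The union of a non-empty collection of ends with connected intersection graph is a fragment. If there are at least two ends in the collection, the union has at most $k-2$ neighbours.\\
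\emph{b)} If $A$ and $B$ are ends and $|A|\leq|B|$, then $A\subseteq\overline B$ or $A\subseteq B^*$.\\
\emph{c)} If the family of proper fragments is not empty, then one of its maximal clusters is a proper fragment.
\end{propos}
\begin{pf}
a) Add the ends one at a time, so that each new end $A$ meets the union $U$ of the earlier ones. If $A\not\subseteq U$, then $|\partial(A\cap U)|\geq k$ by the minimality of $A$, and (\ref{eq:sub}) gives $|\partial(U\cup A)|<|\partial U|$. This case occurs for the second end, since it is not contained in the first.

b) Suppose that $A$ meets both $\overline B$ and $B^*$. Put $p=|A\cap\partial B|$ and $q=|B\cap\partial A|$. The set $A\cap B^*$ is non-empty and smaller than $A$, and its neighbours lie in $(A\cap\partial B)\cup(\partial A\setminus B)$. Thus $k\leq p+|\partial A|-q$, so that $p>q$.

Since $A$ meets $\overline B$, the set $B$ meets $\overline A$. If $B$ also met $A^*$, the same argument would give $q>p$. Hence $B\subseteq\overline A$, and
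\[
|B|=|A\cap B|+q<|A\cap B|+p\leq|A|,
\]
a contradiction.

c) Let $B$ be a proper end of largest size. If $|B|=1$, then every cluster is a single proper end. Otherwise each vertex of $B$ has degree at least $k$, so that $|\overline B|>k$. The set $B^*$ is non-empty and its neighbours lie in $\partial B$. It is therefore a proper fragment, and it contains a proper end. By b), every proper end which meets $B^*$ lies in $B^*$. So some maximal cluster lies in $B^*$, and by a) it is a proper fragment.
\end{pf}

Two sets are \emph{compatible} if they are disjoint or one contains the other. A family of pairwise compatible sets, possibly the empty family, is \emph{laminar}. If a group $\Gamma$ of permutations of $V$ preserves $\cL$, we put
\[
\chi_\Gamma(\cL)=\sum_{\Lambda}(-1)^{|\Lambda/\Gamma|},
\]
where $\Lambda$ runs over the $\Gamma$-invariant laminar subfamilies of $\cL$ and $|\Lambda/\Gamma|$ is the number of orbits. Sums of this kind are familiar from Zimmermann's forest formula \cite{Zim} and from nested set complexes \cite{FK}. Here, however, the union of two intersecting members of $\cL$ need not belong to $\cL$.

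\begin{propos}\label{pr:cancel}
Suppose that every cluster contained in a member of $\cL$ belongs to $\cL$. Let $\cE$ be the family of clusters which belong to $\cL$. Then:\\
\emph{a)} $\chi_\Gamma(\cL)=\chi_\Gamma(\cE)$.\\
\emph{b)} If some maximal cluster belongs to $\cL$, then $\chi_\Gamma(\cL)=0$.
\end{propos}
\begin{pf}
a) Group the invariant laminar families $\Lambda$ according to $\Lambda_0=\Lambda\setminus\cE$, and fix $\Lambda_0\neq\emptyset$. Choose a minimal member $A$ of $\Lambda_0$, and a cluster $M$ maximal among those contained in $A$. By hypothesis $M\in\cE$.

A member of $\Lambda$ contains $A$, or is disjoint from $A$, or is a cluster inside $A$. In each case it is compatible with $M$. By invariance it is compatible with all the images $gM$, $g\in\Gamma$. Two images $gM$ and $g'M$ are equal or disjoint, because either $gA\cap g'A=\emptyset$, or both are maximal among the clusters in $gA=g'A$. Thus inserting or removing the orbit of $M$ is a sign-reversing involution on the families with the given $\Lambda_0$. Only the terms with $\Lambda_0=\emptyset$ remain.

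b) A maximal cluster is compatible with every cluster. Inserting or removing its orbit cancels all the terms of $\chi_\Gamma(\cE)$.
\end{pf}

For a species of graphs $\cG$ and $r\geq0$, let $\cG^{(r)}$ be the following species of rooted graphs. A structure consists of a graph of $\cG$ with more than $k$ vertices, a laminar family $\Lambda$ of proper fragments, and a surjection $\Lambda\to[r]$.

\begin{theorem}[Dissymmetry Theorem for $k$-connected graphs]\label{th:dis}
\ \\
\emph{a)} Let $G$ have more than $k$ vertices, let $\cL$ be its family of proper fragments, and let $\Gamma$ be any subgroup of $\Aut(G)$. Then $\chi_\Gamma(\cL)$ equals $1$ if $G$ is $k$-connected, and $0$ otherwise.\\
\emph{b)} For every species of graphs $\cG$ there is an isomorphism of species
\begin{equation}\label{eq:dis}
\cG_k+\sum_{r\ \mathrm{odd}}\cG^{(r)}=\sum_{r\ \mathrm{even}}\cG^{(r)}.
\end{equation}
\end{theorem}
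\begin{pf}
a) If $G$ is $k$-connected, the only term is $\Lambda=\emptyset$. Otherwise, parts a) and c) of Proposition~\ref{pr:ends} supply the hypotheses of Proposition~\ref{pr:cancel}~b).

b) Let $\Gamma$ be a subgroup of the symmetric group $S_n$. A $\cG^{(r)}$-structure on $[n]$ is fixed by $\Gamma$ when $G$ and $\Lambda$ are invariant and the surjection is constant on orbits. Let $s(m,r)$ be the number of surjections $[m]\to[r]$. Putting $t=-1$ in $t^m=\sum_r s(m,r)\binom tr$ gives $\sum_r(-1)^rs(m,r)=(-1)^m$. By a), the two sides of (\ref{eq:dis}) therefore have equally many $\Gamma$-fixed structures. By Burnside's theorem on marks, two finite $S_n$-sets with equally many fixed points for every subgroup are isomorphic.
\end{pf}

To make use of this theorem we must count graphs with a laminar family of fragments. The difficulty is that disjoint fragments can be adjacent.

\section{Operations on networks with fewer than $k$ poles}

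A \emph{network} is a graph with fewer than $k$ distinguished vertices, its \emph{poles}, and a non-empty set of other vertices, its \emph{interior}. The poles are required to be pairwise non-adjacent and not isolated. No connectivity is assumed.

A fragment $A$ of a graph $G$ defines a network $G_A$, with interior $A$, poles $\partial A$, and all the edges of $G$ that meet $A$. A subset of $A$ has the same neighbours in $G_A$ as in $G$. A \emph{strict fragment} of a network is a fragment contained in the interior and different from it.

\subsection{Frames and types}

A pole is \emph{light} if its degree is less than $k$, and \emph{heavy} otherwise. The neighbours of the light poles are the \emph{ports}. The \emph{frame} of a network consists of its poles, its ports and the edges at its light poles, the poles remaining distinguished. A frame has at most $k(k-1)$ vertices, so there are finitely many frames up to isomorphism.

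Let $A$ and $A'$ be disjoint fragments. A pole of $G_A$ which lies in $A'$ is light, since its neighbours in $A$ belong to $\partial A'$. By symmetry,
\begin{equation}\label{eq:key}
\text{every edge between $A$ and $A'$ lies in both frames and joins two ports.}
\end{equation}

We can \emph{replace} $G_A$ by any network $N$ with the same frame. To do so, delete the vertices and edges of $G_A$ outside the frame and insert those of $N$, the inserted vertices being new.

\begin{defn}
\normalfont
A \emph{typing} for a species of graphs $\cG$ is an equivalence relation on networks which is preserved by relabelling and has the following properties.
\begin{enumerate}
\item Equivalent networks have the same frame. Networks which differ only in the names of the vertices outside the frame are equivalent.
\item Replacing $G_A$ by an equivalent network does not affect whether $G\in\cG$. If $G$ is itself a network and $A$ lies in its interior, the replacement does not change the class of $G$.
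\end{enumerate}
The equivalence classes are called \emph{types}. The typing is \emph{finite} if there are finitely many types up to relabelling.
\end{defn}

This is a variant of the usual congruences on graphs with boundary \cite{Courcelle}, which were recently used to count graphs of bounded treewidth \cite{Zou}. Every species has a typing, namely the finest relation allowed by condition~1.

For the species of all graphs, \emph{having the same frame is a finite typing}. To check condition~2, let $p$ be a pole of a network $G$. If $p$ is a heavy pole of $G_A$, then it is heavy in $G$ before and after the replacement. Otherwise its neighbours do not change.

\subsection{Substitution of networks into cores}

Fix a typing, and let $A_1,\dots,A_s$ be disjoint fragments of $G$. The vertices outside all the $A_i$ are called \emph{plain}. The \emph{core} of $(G,\{A_1,\dots,A_s\})$ is the following structure.
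\begin{itemize}
\item Its vertices are the plain vertices and the ports of the networks $G_{A_i}$.
\item Its edges are the edges between plain vertices and the edges of the frames of the $G_{A_i}$.
\item For each $i$ it has an extra element, a \emph{hole}, which carries the type of $G_{A_i}$ and in particular records its poles and ports.
\end{itemize}
An automorphism of a core permutes its vertices and its holes and preserves all these data. A \emph{filling} of a core assigns to each hole a network of its type, the sets of vertices outside the frames being new and pairwise disjoint.

\begin{propos}\label{pr:fill}
The graphs with a set of disjoint fragments and a given core are in bijection with the fillings of that core. Either all these graphs belong to $\cG$ or none does. If one of them is a network, with the fragments in its interior, then all of them are networks of the same type.
\end{propos}
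\begin{pf}
The graph $G$ is the union of its core and the networks $G_{A_i}$, so it is determined by the filling. By (\ref{eq:key}), replacing one $G_{A_i}$ by an equivalent network changes neither the core nor the other $G_{A_j}$. Every filling is therefore reached by $s$ successive replacements, and condition~2 applies to each of them.
\end{pf}

\subsection{Construction of cores by links}

In this subsection types are frames. Take some plain vertices and some pairwise disjoint frames, one for each hole, and call all of these \emph{nodes}. The poles of these frames are not yet attached to anything, and we call them \emph{stubs}. For a non-empty set $I$ of light stubs of one frame, let $J(I)$ be the bipartite graph formed by the edges at $I$. Its first side is $I$, and its second side consists of ports.

A \emph{link} between a frame and a plain vertex identifies one stub of the frame with that vertex. A \emph{link} between two different frames consists of such sets $I$ and $I'$, one in each frame, and an isomorphism $J(I)\to J(I')$ which exchanges first and second sides. A \emph{linkage} is a set of links which uses every stub exactly once and has at most one link between any two nodes.

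\begin{propos}\label{pr:link}
To give a core is to give a set of nodes, a linkage, and an arbitrary graph on the plain vertices. This correspondence respects isomorphisms.
\end{propos}
\begin{pf}
Start from a core, and give each hole private copies of its poles. A pole which is a plain vertex gives a link of the first kind. By (\ref{eq:key}), the edges between two adjacent fragments form a graph $J(I)$ in one frame and a graph $J(I')$ in the other. This gives one link of the second kind.

Conversely, take disjoint networks with the given frames and make the identifications prescribed by the links. Each stub becomes a plain vertex or a port of another network. Distinct stubs of one frame become distinct vertices, because there is at most one link to each node. An edge of a second network which reaches the interior of a first one lies in their link, and so coincides with an edge of the first. Hence the interiors are disjoint fragments which define exactly the given networks. The two constructions are mutually inverse.
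\end{pf}

\section{Series techniques for cores and networks}

If a permutation $\sigma$ has $\sigma_i$ cycles of length $i$, we write $a^\sigma=\prod_i a_i^{\sigma_i}$. The cycle index series of a species of graphs, with $y$ marking edges, is
\[
Z_\cG=\sum_{n\geq0}\frac1{n!}\sum_{G\in\cG[n]}\ \sum_{\sigma\in\Aut(G)}a^\sigma y^{e(G)}.
\]
Setting $a_i=x^i$ gives the ordinary generating function of the unlabelled graphs. We give $a_i$ degree $i$ and $y$ degree $0$. For a series $f$, we denote by $[f]_n$ its part of degree $n$ and by $f^{\leq n}$ its part of degree at most $n$.

Fix a typing for $\cG$. An \emph{automorphism} of a type $\theta$ is a permutation $\gamma$ of the vertices of its frame such that relabelling along $\gamma$ preserves $\theta$. We call $\tau=(\theta,\gamma)$ a \emph{twisted type}, and we choose one representative of each isomorphism class. Let $e(\theta)$ be the number of edges of the frame.

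The \emph{network series} of $\tau$ is
\begin{equation}\label{eq:W}
W_\tau=\sum_{m\geq0}\frac1{m!}\sum_{(N,\sigma,\Lambda)}(-1)^{|\Lambda/\langle\sigma\rangle|}\,a^{\sigma|\mathrm{interior}}\,y^{e(N)-e(\theta)}.
\end{equation}
Here $N$ is a network of type $\theta$ whose vertices outside the frame form the set $[m]$, the automorphism $\sigma$ of $N$ extends $\gamma$, and $\Lambda$ is a $\sigma$-invariant laminar family of strict fragments. Interiors are non-empty, so $[W_\tau]_0=0$.

Let $\sigma$ be an automorphism of a core. If a hole lies in a cycle of length $\ell$, then $\sigma^\ell$ induces an automorphism of its type, and hence a twisted type $\tau$. We give this cycle the weight $z_{\tau,\ell}$. These variables play the part of the cylindrical and M\"obius variables of the edge index series \cite{Walsh2,GLLW}. Let $z^\sigma$ be the product of the weights of all the cycles of holes. The \emph{core series} is
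\begin{equation}\label{eq:C}
C=\sum_{v,s\geq0}\frac1{v!\,s!}\sum_{(Y,\sigma)}a^{\sigma|\mathrm{plain}}\,y^{e(Y)}z^\sigma,
\end{equation}
where $Y$ runs over the cores of graphs in $\cG$ with vertex set $[v]$ and holes numbered $1,\dots,s$, and $\sigma\in\Aut(Y)$.

For $\tau=(\theta,\gamma)$, the series $C_\tau$ is defined by the same formula from the cores of networks of type $\theta$ with a set of disjoint strict fragments. In this case $[v]$ is the set of vertices outside the frame of $\theta$, and $\sigma$ extends $\gamma$. The poles of $\theta$ are omitted from $a^{\sigma|\mathrm{plain}}$, and $e(Y)$ is replaced by $e(Y)-e(\theta)$. Strictness excludes exactly the cores with one hole and no plain vertex in the interior.

For a family of series $U=(U_\tau)$, let $C[U]$ and $C_\tau[U]$ be the results of the substitution
\[
z_{\tau',\ell}\longmapsto U_{\tau'}(a_\ell,a_{2\ell},a_{3\ell},\dots;y^\ell).
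\]

\begin{theorem}[Network equations and explicit dissymmetry formula]\label{th:eq}
Let $\cG$ be a species of graphs with a typing. Then:\\
\emph{a)} The network series satisfy the system
\begin{equation}\label{eq:net}
W_\tau=C_\tau[-W],
\end{equation}
which determines them degree by degree. The system is finite if the typing is finite.\\
\emph{b)} For every $n>k$,
\begin{equation}\label{eq:main}
[Z_{\cG_k}]_n=\Bigl[\,C[-W^{\leq n-k}]\,\Bigr]_n .
\end{equation}
\end{theorem}
\begin{pf}
Only finitely many $W_\tau$ have a term of a given degree, so the substitutions are well defined. We begin with b). Theorem~\ref{th:dis}~a), applied to $\Gamma=\langle\sigma\rangle$, gives
\[
[Z_{\cG_k}]_n=\frac1{n!}\sum_{(G,\sigma,\Lambda)}(-1)^{|\Lambda/\langle\sigma\rangle|}a^\sigma y^{e(G)},
\]
where $G\in\cG[n]$, $\sigma\in\Aut(G)$, and $\Lambda$ is an invariant laminar family of proper fragments. The maximal members of $\Lambda$ are disjoint fragments of size at most $n-k$. They define a core $Y$, on which $\sigma$ acts. The other members form a laminar family of strict fragments in each network of the filling.

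Suppose that $Y$ has $v$ vertices and $s$ holes. After choosing its vertex set and numbering its holes, the factor $1/n!$ becomes $1/(v!\,s!\,(n-v)!)$. By Proposition~\ref{pr:fill}, it remains to fix $(Y,\sigma)$ and to sum the weights of the fillings, together with their laminar families and an extension of $\sigma$. Fillings with $m$ new vertices are labelled by $[m]$ and counted with the factor $1/m!$. By the product rule for exponential generating functions, this sum is a product over the cycles of holes.

For one cycle we use the wreath argument of \cite{Joyal,GLLW}. Let the cycle have weight $z_{\tau,\ell}$, let $h$ be one of its holes, and suppose that each of its holes receives $j$ new vertices. There are $(\ell j)!/j!$ ways to choose the set of new vertices of $h$ together with their images under $\sigma,\dots,\sigma^{\ell-1}$. The remaining data are the network at $h$, its automorphism $\sigma^\ell$ and its laminar family. They form a triple as in (\ref{eq:W}), and the data at the other holes are its images.

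A cycle of length $i$ of $\sigma^\ell$ on the interior gives a cycle of length $\ell i$ of $\sigma$. Each edge outside the frame occurs $\ell$ times. The orbits of strict fragments under $\sigma^\ell$ correspond to their orbits under $\sigma$, and the $\ell$ interiors form one further orbit. The cycle therefore contributes $-W_\tau^{\leq n-k}(a_\ell,a_{2\ell},\dots;y^\ell)$. This proves (\ref{eq:main}).

The same decomposition of the triples in (\ref{eq:W}), with no bound on sizes, proves (\ref{eq:net}). A core which is counted by $C_\tau$ and has a hole also has a second hole or a plain vertex in the interior. So the part of degree $n$ of the right-hand side of (\ref{eq:net}) depends only on $W^{\leq n-1}$.
\end{pf}

\section{Enumerative applications}

In the first two subsections $\cG$ is the species of all graphs and types are frames. By Theorem~\ref{th:eq}, what remains is to compute the core series, and these involve no connectivity condition.

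\subsection{Labelled enumeration}

Restrict every sum in Section~4 to identity automorphisms, and write $x$ for $a_1$ and $z_\theta$ for $z_{(\theta,\mathrm{id}),1}$. The proof of Theorem~\ref{th:eq} gives (\ref{eq:net}) and (\ref{eq:main}) for the resulting exponential series $W_\theta$, $C_\theta$ and $C$. The substitution is now the ordinary one, $z_\theta\mapsto-W_\theta(x,y)$.

We first count the links between frames. A \emph{shape} $\beta$ is an isomorphism class of bipartite graphs without isolated vertices, with a first and a second side, each of size between $1$ and $k-1$. Let $\bar\beta$ be the shape with the sides exchanged, and let $\alpha(\beta)$ be the number of automorphisms which preserve the sides. For two families of variables $u=(u_\beta)$ and $u'=(u'_\beta)$, define the symmetric form
\[
\langle u,u'\rangle=\sum_\beta\alpha(\beta)\,u_\beta u'_{\bar\beta}.
\]
Let $D$ be the finite set of vectors $d=(d_\beta)$ of non-negative integers with sum less than $k$. Take variables $w=(w_d)_{d\in D}$, and put $w_d=0$ for $d\notin D$. Given families $u_1,\dots,u_s$, let $L$ be the linear map sending $u_1^{d_1}\cdots u_s^{d_s}$ to $w_{d_1}\cdots w_{d_s}$, and set
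\begin{equation}\label{eq:Phi}
\Phi_s(w)=\frac1{s!}\,L\prod_{1\leq i<j\leq s}\bigl(1+\langle u_i,u_j\rangle\bigr).
\end{equation}
The factor indexed by $i<j$ chooses either no link between the $i$-th and $j$-th frames, or a shape and an isomorphism.

Let $Q(u,u')=\sum q_{d,d'}u^d(u')^{d'}$ be the part of $\log(1+\langle u,u'\rangle)$ with both exponents in $D$. With variables $t_d$ for $d\in D\setminus\{0\}$, define the polynomial
\[
P(t,w)=L\exp\Bigl(\sum_d t_du^d-\tfrac12Q(u,u)\Bigr).
\]
The next proposition follows the method used for regular graphs by Read \cite{Read} and Gessel \cite{Gessel}. A power series is \emph{D-finite} if, in each variable, it satisfies a non-zero linear differential equation with polynomial coefficients. We use Lipshitz's theorem \cite{Lip} that products and Hadamard (coefficientwise) products of D-finite series over $\Q$ are D-finite.

\begin{propos}\label{pr:Phi}
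\emph{a)} We have
\begin{equation}\label{eq:gauss}
\sum_{s\geq0}\Phi_s(w)\xi^s=\exp\Bigl(\frac12\sum_{d,d'}q_{d,d'}\frac{\partial^2}{\partial t_d\,\partial t_{d'}}\Bigr)\,e^{\xi P(t,w)}\Big|_{t=0}.
\end{equation}
\emph{b)} At any point $w$ with coordinates in a commutative $\Q$-algebra, the values $\Phi_0(w),\dots,\Phi_n(w)$ can be computed with $O_k(n^2)$ operations in that algebra.
\end{propos}
\begin{pf}
a) The monomials annihilated by $L$ span an ideal. Put $p_d=\sum_iu_i^d$. Modulo this ideal, the product in (\ref{eq:Phi}) equals
\[
\exp\sum_{i<j}Q(u_i,u_j)=\exp\Bigl(\frac12\sum_{d,d'} q_{d,d'}\,p_dp_{d'}\Bigr)\prod_ie^{-Q(u_i,u_i)/2}.
\]
The first factor on the right is obtained by applying the operator of (\ref{eq:gauss}) to $\exp(\sum_dt_dp_d)$ and setting $t=0$. Before the operator is applied, the whole expression is a product over $i$, and $L$ sends it to $P(t,w)^s$.

b) Write $\exp(\frac12\sum q_{d,d'}t_dt_{d'})=\sum_\mu f_\mu t^\mu$ and $e^{\xi P}=\sum_\mu g_\mu(\xi,w)t^\mu$. Then (\ref{eq:gauss}) is the value at $t=(1,\dots,1)$ of
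\[
\Psi=\sum_\mu\mu!\,f_\mu\,g_\mu(\xi,w)\,t^\mu .
\]
Put $\rho=(1-\xi)^{-1}\prod_d(1-w_d)^{-1}$. The series $\Psi$ is the Hadamard product of the D-finite series $e^{\xi P}$, $\rho\sum f_\mu t^\mu$ and $\rho\sum\mu!\,t^\mu$. Hence it satisfies a non-zero differential equation in $\xi$ with coefficients in $\Q[t,w,\xi]$.

The coefficient of each $\xi^s$ in $\Psi$ is a polynomial. We can therefore set the $t_d$ equal to $1$ one at a time, first dividing the equation by the largest power of $t_d-1$ common to its coefficients. The equation remains non-zero. Extracting coefficients gives, for all large $s$, a recurrence
\begin{equation}\label{eq:rec}
r_0(s,w)\Phi_s(w)=\sum_{i=1}^{b}r_i(s,w)\Phi_{s-i}(w),\qquad r_i\in\Q[s,w],\quad r_0\neq0,
\end{equation}
which depends only on $k$.

At the given point, $r_0(s,w)$ need not be invertible. Choose a rational vector $w^\circ$ at which the part of $r_0$ of highest total degree in $w$ is a non-zero polynomial in $s$. For $s$ beyond a bound depending only on $k$, the polynomial $r_0(s,w+\varepsilon w^\circ)$ in $\varepsilon$ has a non-zero rational leading coefficient. So (\ref{eq:rec}) yields $\Phi_s(w+\varepsilon w^\circ)$ by exact division of polynomials in $\varepsilon$. This polynomial has degree at most $s$ and the $r_i$ have bounded degree, so each step takes $O_k(n)$ operations. The boundedly many initial values come from (\ref{eq:Phi}). Finally, set $\varepsilon=0$.
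\end{pf}

Now suppose that there are $c$ plain vertices. For $d\in D$, a \emph{$d$-preparation} $\pi$ of a frame $\theta$ links some of its stubs, including all the heavy ones, to distinct plain vertices. It also divides the other stubs into numbered sets $I_{\beta,j}$, $1\leq j\leq d_\beta$, such that $J(I_{\beta,j})$ has shape $\beta$. Let $e(\pi)$ count the edges of $\theta$, with those in the graphs $J(I_{\beta,j})$ counted as one half each. Put
\begin{equation}\label{eq:wc}
w^{(c)}_d=\sum_\theta\frac{z_\theta}{|\Aut(\theta)|}\sum_\pi y^{e(\pi)},
\end{equation}
where $\theta$ runs over the frames up to isomorphism and $\pi$ over their $d$-preparations. In a term of (\ref{eq:Phi}), assign $I_{\beta,1},I_{\beta,2},\dots$ to the links of shape $\beta$ at a frame in increasing order of the other frame. Each linkage then arises exactly once, and Proposition~\ref{pr:link} gives
\begin{equation}\label{eq:Clab}
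C=\sum_{c,s\geq0}\frac{x^c}{c!}(1+y)^{\binom c2}\,\Phi_s(w^{(c)}).
\end{equation}

For $C_\theta$, the set $\Pi$ of poles of $\theta$ provides further plain vertices, which are pairwise non-adjacent. We have to control their neighbourhoods. The \emph{trace} of a node outside $\Pi$ records two things:
\begin{itemize}
\item the set of vertices of $\Pi$ linked to its heavy stubs;
\item for each non-empty $T\subseteq\Pi$, the number of its vertices (its ports, or the plain vertex itself) whose set of neighbours in $\Pi$ within the core is $T$, numbers greater than $k$ being replaced by $k$.
\end{itemize}
Such data form a finite commutative monoid $M$ under union and addition capped at $k$. The product $m$ of the traces of all the nodes determines which vertices of $\Pi$ are isolated, light or heavy after filling. The counts for sets $T$ containing a light pole are below the cap, so $m$ also determines the frame, up to the names of its ports.

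Let $\nu(m)$ be the number of ways to name the ports so that the result is a network with frame $\theta$; this may be zero. Extend $\nu$ linearly to the monoid algebra $\Q[M]$. Define $\widehat w^{(c)}$ by (\ref{eq:wc}), allowing links to $\Pi$ as well and multiplying each term by its trace. Let $m_T$ be the trace of a plain vertex whose set of neighbours in $\Pi$ is $T$. The argument which gave (\ref{eq:Clab}) now gives
\begin{equation}\label{eq:Cthlab}
y^{e(\theta)}C_\theta=\nu\Biggl(\sum_{c,s}\frac{x^c}{c!}(1+y)^{\binom c2}\Bigl(\sum_{T\subseteq\Pi}y^{|T|}m_T\Bigr)^{c}\,\Phi_s(\widehat w^{(c)})\Biggr),
\end{equation}
where the terms $(c,s)=(0,0)$ and $(0,1)$ are omitted.

\begin{theorem}\label{th:lab}
For each fixed $k$, the numbers of labelled $k$-connected graphs with $n$ vertices and $m$ edges, for all $m$, are determined by $(\ref{eq:net})$, $(\ref{eq:main})$, $(\ref{eq:Clab})$ and $(\ref{eq:Cthlab})$. They can be computed with $O_k(n^{10})$ arithmetic operations on rational numbers of $O_k(n^3)$ bits.
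\end{theorem}
\begin{pf}
Work in $\Q[M][x,y^{1/2}]$, discarding the powers of $x$ above $n$ and the powers of $y$ above $(n+k)^2$. No graph or network that we need has more edges than that. This algebra has dimension $O_k(n^3)$, so one operation in it costs $O_k(n^6)$ rational operations.

After the substitution, each $z_\theta$ is divisible by $x$, so only $c,s\leq n$ matter. By Proposition~\ref{pr:Phi}~b), one evaluation of (\ref{eq:Clab}) or (\ref{eq:Cthlab}) takes $O_k(n^3)$ operations in the algebra. Solving (\ref{eq:net}) degree by degree and then applying (\ref{eq:main}) takes $O_k(n)$ evaluations. The total is $O_k(n^{10})$.

A laminar family on $n$ points has at most $2n$ members, so there are $2^{O(n^2)}$ such families. By (\ref{eq:W}), the polynomials which we substitute therefore have coefficients of $O_k(n^2)$ bits over a common denominator. Up to factors of $O_k(n^2)$ bits, the quantities computed are sums of $2^{O_k(n^2)}$ products of $O_k(n)$ such polynomials. This gives the bound on the number of bits.
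\end{pf}

\noindent\textbf{Example.} For $k=2$ there are three frames: no pole, one heavy pole, and one light pole with its port. Index them by $0$, $h$ and $l$. At $y=1$, formula (\ref{eq:Clab}) becomes
\[
C=e^{z_0+z_l^2/2}\sum_{c\geq0}2^{\binom c2}\frac{x^c}{c!}\,e^{c(z_h+z_l)}.
\]
Up to degree 3 we have $W_0=x-\frac13x^3$, $W_h=\frac12x^2+\frac53x^3$ and $W_l=x$. For $n=3,4,5$, formula (\ref{eq:main}) gives $1$, $10$ and $238$, the known numbers of labelled 2-connected graphs.

\subsection{Unlabelled enumeration}

\begin{theorem}\label{th:unl}
For each fixed $k$, the cycle index of the $k$-connected graphs on $n$ vertices, with edges marked, can be computed in time $e^{O_k(\sqrt n)}$. The same holds for the numbers of unlabelled $k$-connected graphs with $n$ vertices and $m$ edges.
\end{theorem}
\begin{pf}
The number $p(n)$ of partitions of $n$ is $e^{\Theta(\sqrt n)}$. Hence there are $e^{O_k(\sqrt n)}$ partitions of integers up to $n+k$ whose parts are coloured with $O_k(1)$ colours. Only cores with at most $n$ nodes, apart from $\Pi$, are needed. So the same bound holds for the number of relevant monomials of $C$ and $C_\tau$, and for the number of terms of the truncated series $W_\tau$. Once the core series are known, (\ref{eq:net}) and (\ref{eq:main}) can therefore be evaluated in the stated time. All the numbers involved have polynomially many bits.

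\emph{The series $C$.} A monomial $\prod a_i^{c_i}\prod z_{\tau,\ell}^{m_{\tau,\ell}}$ describes, up to isomorphism, one set of nodes with an automorphism $\sigma$. By the usual formula for wreath products, the centralizer of $\sigma$ has order
\begin{equation}\label{eq:cent}
\prod_i i^{c_i}c_i!\ \prod_{\tau,\ell}(\ell g_\tau)^{m_{\tau,\ell}}\,m_{\tau,\ell}!\,,
\end{equation}
where, for $\tau=(\theta,\gamma)$, $g_\tau$ is the order of the centralizer of $\gamma$ in $\Aut(\theta)$. By Proposition~\ref{pr:link}, the coefficient of this monomial is the product of two polynomials in $y$, divided by (\ref{eq:cent}). The first counts the invariant graphs on the plain vertices. It equals $\prod_O(1+y^{|O|})$, where $O$ runs over the orbits of pairs of plain vertices. The second counts the invariant linkages.

To compute the second polynomial, define a \emph{state} to be a set of nodes with an automorphism $\sigma$ and an invariant set of \emph{free} stubs. Its \emph{value} counts, by edges, the invariant sets of links which use each free stub once, use no other stub, and have at most one link between any two nodes. A state without frames has value $1$.

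Otherwise, pick a frame $h$. There are $n^{O_k(1)}$ ways to choose links at $h$ which use all its free stubs. For each choice, form the set of all images of these links under the powers of $\sigma$. Reject the choice if this set uses a stub twice, uses a stub which is not free, or has two links between the same nodes. For an accepted choice, delete the cycle of $h$ and declare the stubs just used to be no longer free. Every link just made meets a deleted frame, so the rest of the linkage is subject only to the conditions of the smaller state. Thus the value is a sum of values of smaller states, multiplied by known powers of $y$.

The value depends only on the isomorphism class of the state. This class is given by the list of the cycles of nodes, where a cycle of length $\ell$ is coloured by the isomorphism class of one of its nodes, with its free stubs and the action of $\sigma^\ell$. There are $O_k(1)$ colours. So all the values can be tabulated in time $e^{O_k(\sqrt n)}$.

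\emph{The series $C_\tau$}, with $\tau=(\theta,\gamma)$. Add the poles $\Pi$ as plain vertices permuted by $\gamma$. The denominator (\ref{eq:cent}) is unchanged. Each invariant core must now be counted with the number of ways to name the ports so that the frame is $\theta$ and $\sigma$ induces $\gamma$ on it.

Call a vertex of $\Pi$ \emph{deficient} if it has degree less than $k$ in the core and is linked to no heavy stub. The deficient vertices form an invariant set, and this set has to be the set $\Pi_0$ of light poles of $\theta$. By inclusion--exclusion over the orbits of $\gamma$ in $\Pi\setminus\Pi_0$, it suffices to impose that a given invariant set $\Pi'\supseteq\Pi_0$ consists of deficient vertices, with no condition on the other poles.

There are only $n^{O_k(1)}$ choices for all the edges and links at $\Pi'$. Each invariant choice determines the number of admissible namings of the neighbours of $\Pi_0$. After deleting $\Pi'$, the remaining links are counted by the value of a state. The remaining edges are counted by $\prod_O(1+y^{|O|})$, with pairs of poles omitted. This computes $C_\tau$.

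Finally, the substitution $a_i=x^i$ gives the unlabelled numbers.
\end{pf}

\noindent\textbf{Remark.} Every permutation is an automorphism of the complete graph. Hence, for $n>k$, the cycle index contains all $p(n)$ monomials of degree $n$, and writing it down already takes time $e^{\Omega(\sqrt n)}$.

\subsection{$k$-connected graphs with prescribed degrees}

\begin{corol}\label{cor:deg}
Fix $k$ and a finite non-empty set $\Delta$ of positive integers. The labelled $k$-connected graphs on $n$ vertices with all degrees in $\Delta$ can be counted in time $n^{O(1)}$, and the unlabelled ones in time $e^{O(\sqrt n)}$. The implied constants depend on $k$ and $\Delta$.
\end{corol}
\begin{pf}
Call a network \emph{admissible} if its interior degrees lie in $\Delta$ and its poles have degree at most $\max\Delta$. Declare two networks with the same frame to be equivalent if neither is admissible, or if both are admissible and each pole has the same degree in both. This is a finite typing for the graphs with degrees in $\Delta$, and only admissible types occur in the cores that we need.

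Proposition~\ref{pr:link} still describes the cores, with each stub now carrying a degree. A stub contributes this degree to the plain vertex to which it is linked. The only additional conditions concern the total degrees of the plain vertices.

In the algorithm of Theorem~\ref{th:unl}, let a state also record, for each plain vertex, its current degree and, if it is a pole, its prescribed degree. When no frame remains, remove the cycles of plain vertices in the same way as the cycles of frames. That is, choose the boundedly many remaining edges at one vertex and take their images under the powers of $\sigma$. Accept the choice if this creates no further edge at that vertex and no edge between poles, if the vertex has a permitted degree, and if no degree exceeds $\max\Delta$. The number of colours is still bounded. When $\sigma$ is the identity, the numbers of states and of monomials are polynomial in $n$.
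\end{pf}

\subsection{2-connected graphs with prescribed 3-connected components}\label{sec:three}

We finish by deducing the formulas of \cite{GLLW} from the case $k=3$ of Section~2. In this subsection we use the notation of that paper. Thus $\cB=\cB(\cF)$ contains $K_2$, and $\cR$ is the species of non-trivial 01-networks $N$, in which the edge $01$ is allowed, such that $N\cup01\in\cB$. The symbol $\uparrow$ denotes substitution of networks for edges, $E$ parallel composition, $\cC$ the polygons, and $y$ the one-edge network. The networks of $\cF_{0,1}$ are obtained from graphs of $\cF$ by deleting an edge and taking its ends as poles.

The identities below are identities of edge index series. Each bijection commutes with automorphisms, and each orbit of marked ends carries the sign $-1$. We use one standard fact. Substituting non-trivial 01-networks for the edges of a 2-connected graph on at least three vertices gives a 2-connected graph, whose 3-connected components are those of the original graph together with those of the networks.

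Put
\[
H=\cF_{0,1},\qquad S=\frac{Xy^2}{1+Xy},\qquad \zeta=(1+y)E(-H-S)-1.
\]
Then $-S$ counts the paths of length at least 2 with each internal vertex marked. The series $\zeta$ counts the non-empty parallel compositions of such paths, of $H$-networks with marked interior, and of at most one edge.

Let $G\in\cB$ be neither $K_2$ nor a polygon. Its proper fragments have exactly two neighbours. By Proposition~\ref{pr:ends}~a), the family $\cE$ consists of the proper ends alone. By Theorem~\ref{th:dis} and Proposition~\ref{pr:cancel}~a), $\cF$ is thus the signed count of these graphs $G$ with a set of disjoint marked proper ends.

An end of this kind is either a vertex of degree 2 or the interior of an $H$-network. Indeed, for $|A|\geq2$, the minimality of $A$ says exactly that $G_A$ becomes 3-connected when its poles are joined. Moreover, two disjoint proper ends can be adjacent only if both are single vertices. For suppose that $A$ and $B$ are adjacent, with $|A|\leq|B|$ and $|B|\geq2$. Proposition~\ref{pr:ends}~b) gives $A\subseteq\partial B$. But a vertex of $\partial B$ has at least two neighbours in $B$ and one in $B^*$, so that $|\partial A|\geq3$.

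Replace each marked $H$-network and each maximal marked path by an edge, and merge parallel edges. The result is a graph of $\cB$, and $G$ with its marks becomes a $(\cB\uparrow\zeta)$-structure. Every such structure arises exactly once, with the following exceptions:
\begin{itemize}
\item $\cC\uparrow(y-S)$ and $K_2\uparrow(-yS+E_2(-S))$, where the resulting graph is a polygon;
\item $K_2\uparrow(y-S)$, where it is an edge or a path;
\item $K_2\uparrow(-(1+y)H)$, where the marked end is not proper.
\end{itemize}
Since $E_2(-S)=S^2-E_2(S)$, we obtain
\begin{equation}\label{eq:F}
\cF=\cB\uparrow\zeta\;-\;\cC\uparrow(y-S)\;-\;K_2\uparrow\bigl(y-(1+y)(H+S)+S^2-E_2(S)\bigr).
\end{equation}

Next let $N\in\cR$ have a non-empty interior. Every fragment in the interior has exactly two neighbours, so the ends in the interior are pairwise disjoint by Proposition~\ref{pr:ends}~a). There is at least one of them, so the alternating sum over the sets of these ends vanishes. The same reduction, which now has no exceptions, gives $\cR\uparrow\zeta=y$.

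The series which are equal to $y$ up to terms with internal vertices form a group under $\uparrow$. Hence also $\zeta\uparrow\cR=y$. With $\cH=\cF_{0,1}\uparrow\cR$ and $\cS=X\cR^2/(1+X\cR)$, this reads
\[
\cR=(1+y)E(\cH+\cS)-1,
\]
which is the network equation of \cite{GLLW}. Applying $\uparrow\cR$ to (\ref{eq:F}) gives
\[
\cB=\cF\uparrow\cR\;+\;\cC\uparrow(\cR-\cS)\;+\;K_2\uparrow\bigl(\cR-(1+\cR)(\cH+\cS)+\cS^2-E_2(\cS)\bigr),
\]
which is the explicit form of their dissymmetry theorem.

\end{document}
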